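\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{cclaim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\DTF}{\textsc{Demand-TF}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lose}{\mathsf{Lose}}
\newcommand{\sba}{\textsf{SBA}}
\newcommand{\ba}{\textsf{BA}}
\newcommand{\win}{\mathrm{in}}
\newcommand{\wout}{\mathrm{out}}

\title{Scheduling Demanded Matches in Nearly Acyclic Tournaments:\\ A Tight Fixed-Parameter Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Demand Tournament Fixing, an organizer who knows the outcome of every possible match seeks a single-elimination bracket in which a given set of matches is played. Gupta, Sridharan and Strulo solved this problem in time $n^{O(k)}$, where $k$ is the feedback arc set number of the tournament digraph, and left its fixed-parameter tractability open. We give a $2^{O(k\log k)}n^{O(1)}$-time algorithm and show that this dependence on $k$ is optimal under the Exponential Time Hypothesis (ETH). We also classify the problem with respect to the smaller feedback vertex set number $q$. It is solvable in time $n^{O(q\log q)}$, but it is W[1]-hard and has no $f(q)n^{o(q)}$-time algorithm under ETH.
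\end{abstract}

\section{Introduction}

Single-elimination (SE) tournaments pick winners in sports and, as sequences of majority votes along a binary tree, in elections~\cite{VAS09}. The organizer chooses a bracket, the players meet in pairs round by round, and each player leaves at its first loss. We work in the deterministic model, where the outcomes are known in advance and recorded in a \emph{tournament digraph} $T$ that has the arc $(u,v)$ when $u$ beats $v$. The number $n$ of players is a power of two.

The best-studied design problem in this model is \textsc{Tournament Fixing} (TF), which asks for a bracket won by a given player. It is NP-hard~\cite{Aziz14}, but tractable when $T$ is close to a linear ranking. Ramanujan and Szeider~\cite{RS17} showed that TF is fixed-parameter tractable (FPT) in the feedback arc set number $k$, which is the least number of upsets relative to any ranking. The running time was improved to $2^{O(k\log k)}n^{O(1)}$ in~\cite{GRSZ18}, and Zehavi~\cite{Zehavi23} obtained the same dependence on the feedback vertex set number $q\le k$. Later work treats imperfect information~\cite{BGRS24}, parameters centered on the favorite player~\cite{LPWX26}, and maximizing the value of the matches played when $T$ is acyclic~\cite{CMZ24}.

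Gupta, Sridharan and Strulo~\cite{GSS24} introduced \textsc{Demand Tournament Fixing} (\DTF). The input is $T$ and a set $\cS\subseteq A(T)$ of \emph{demand arcs}, and the task is to find a bracket in which all these matches take place. They proved that the problem is NP-hard, and their main theorem solves it in time $n^{O(k)}$. They obtained an FPT algorithm under the extra assumption that every upset is demanded. They left open whether the problem is FPT in general, and they proposed the study of the parameter $q$. To our knowledge, their bounds have not been improved since.

\paragraph{Our contributions.} We answer both questions (see Table~\ref{tab}).

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & Feedback arc set number $k$ & Feedback vertex set number $q$\\
\hline
Known~\cite{GSS24} & $n^{O(k)}$; FPT if all upsets are demanded & open\\
\hline
Algorithms & $2^{O(k\log k)}n^{O(1)}$ & $n^{O(q\log q)}$\\
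\hline
Hardness & no $2^{o(k\log k)}n^{O(1)}$ (under ETH) & W[1]-hard\\
 & & no $f(q)n^{o(q)}$ (under ETH)\\
\hline
\end{tabular}
\caption{Previous and new results for \DTF.}
\label{tab}
\end{table}

On the hardness side, we rule out time $2^{o(k\log k)}n^{O(1)}$ under ETH, even when every upset is demanded. We also prove W[1]-hardness for $q$, which separates \DTF{} from TF. Both results come from one construction, in which cuts of the ranking impose linear inequalities on the sizes of subtournaments. Our algorithms are as follows.

\smallskip\noindent\textbf{Algorithm 1:} \DTF{} is solvable in time $2^{O(k\log k)}n^{O(1)}$, with no assumption on the demands. This is our main result, and it matches the lower bound. The algorithm of~\cite{GSS24} spends its $n^{O(k)}$ factor on guessing who beats each endpoint of an upset. We show that it suffices to guess when $O(k)$ players, drawn from $O(k\log n)$ candidates, are eliminated. What remains is a bin packing problem with few conflicts, which we solve by a bounded search tree.

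\smallskip\noindent\textbf{Algorithm 2:} \DTF{} is solvable in time $n^{O(q\log q)}$. So a constant number of erratic players can be handled in polynomial time, however many upsets they take part in. Here a factor $\log q$ in the exponent separates our upper and lower bounds.

\smallskip\noindent\textbf{Algorithm 3:} Both running times persist if any subset of the demand matches must be played in specified rounds. The previous bound was $n^{O(k)}$, for the case in which all rounds are specified~\cite{GSS24}.

\smallskip
We build on the compact heights and the exchange operation of~\cite{GSS24}, and we prove the version that we need. Our greedy packing rule adapts the best-fit rule familiar from buddy allocation and from bin packing with divisible sizes~\cite{Knowlton65,CGJ87}. The grouping of vertices into buckets in our lower bound follows Cygan et al.~\cite{CyganEmb17}.

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} translates brackets into packings, and Section~\ref{sec:hard} proves the lower bounds. Section~\ref{sec:fas} presents Algorithm~1, and Section~\ref{sec:fvs} presents Algorithms~2 and~3. We close with open problems.

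\section{Preliminaries}\label{sec:prelim}

Logarithms are in base two unless indicated otherwise, and $L=\log n$.

\paragraph{Binomial arborescences.} A \emph{binomial arborescence} (\ba) of height $j$ is a tree, directed away from its root, whose root has exactly $j$ children, and these are the roots of \ba{}s of heights $0,\dots,j-1$. It has $2^j$ vertices. Joining the roots of two disjoint \ba{}s of height $j$ by an arc gives a \ba{} of height $j+1$. An \sba{} is a \ba{} that spans $T$. For an \sba{} $H$, let $h_H(v)$ be the height of the subtree at $v$, that is, the number of matches that $v$ wins.

\begin{proposition}[\cite{Williams10,GSS24}]
Some bracket plays all matches of $\cS$ if and only if $T$ has an \sba{} containing $\cS$.
\end{proposition}

We call such an \sba{} a \emph{solution}. For $S\subseteq A(T)$, let $\Lose(S)$ be the set of heads of arcs of $S$. If an \sba{} contains $S$, then $(V(T),S)$ is a rooted forest. We speak of $S$-parents, $S$-children and $S$-siblings in this forest. Its roots, the \emph{$S$-roots}, are the vertices outside $\Lose(S)$.

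\begin{observation}\label{obs:split}
A multiset of powers of two with sum $R$ can be partitioned into parts whose sums are the terms of the binary expansion of $R$. If it has exactly as many elements as this expansion, then it is this expansion.
\end{observation}
\begin{proof}
Merge two equal terms for as long as possible.
\end{proof}

\paragraph{Items and bins.} Let $S\subseteq A(T)$ be a rooted forest. A \emph{height function} for $S$ is a map $h:V(T)\to\{0,\dots,L\}$ that is injective on each set of $S$-siblings and satisfies $h(u)>h(v)$ for all $(u,v)\in S$. It defines the following objects.
\begin{itemize}
\item Every $S$-root $r$ is an \emph{item} of size $2^{h(r)}$.
\item If $0\le j<h(u)$ and no $S$-child $v$ of $u$ has $h(v)=j$, then $(u,j)$ is a \emph{bin} of size $2^j$ with \emph{owner} $u$. There is one more bin, the \emph{top bin}, which has size $n$ and no owner.
\end{itemize}
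A \emph{packing} assigns the items to the bins so that each bin is filled exactly.

For $P\subseteq V(T)$, let $\win(P)$ and $\wout(P)$ be the sums of $2^{h(v)}$ over the arcs $(u,v)\in S$ that enter and leave $P$, respectively. Let $\rho(P)$ be the total size of the items in $P$. The bins owned by $u$ have total size $2^{h(u)}-1-\sum_{(u,v)\in S}2^{h(v)}$. Summing over $u\in P$ gives
\begin{equation}\label{eq:count}
\text{total size of the bins owned by vertices of }P\;=\;\rho(P)+\win(P)-\wout(P)-|P|.
\end{equation}
With $P=V(T)$, this shows that the items and the bins have the same total size. If $S$ is the arc set of an \sba{} $H$ and $h=h_H$, then no bin has an owner and $\rho(P)\le n$, so
\begin{equation}\label{eq:cut}
|P|\le n+\win(P)-\wout(P).
\end{equation}

To \emph{play out} a full bin, repeatedly let two of its items of equal size meet, discard the loser and double the size of the winner. The total size is a power of two, so the smallest size occurs twice as long as at least two items remain. The last remaining item is the \emph{winner} of the bin.

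\begin{lemma}\label{lem:translate}
Let $h$ be a height function for $S$.
\begin{enumerate}
\item[(a)] Suppose that the bins of a packing are played out and every owner beats the winners of its bins. Then there is an \sba{} $H\supseteq S$ with $h_H=h$ on $\Lose(S)$, in which the children of each $u\in\Lose(S)$ are its $S$-children and the winners of its bins.
\item[(b)] Let $H\supseteq S$ be an \sba{} with $h_H=h$ on $\Lose(S)$ and $h_H\ge h$ on the $S$-roots. Then there is a packing in which every bin has an item $z$ that reaches all its other items by arcs of $A(H)\setminus S$ between items. If the bin has an owner $u$, then also $(u,z)\in A(H)\setminus S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Add to $S$ the matches played inside the bins and the arcs from owners to winners. Raise the height of each item to the logarithm of its final size. Now every vertex has exactly one child of each height below its own, and every vertex except the winner of the top bin has exactly one parent. This is the required \sba.

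(b) For a bin $(u,j)$, let $z$ be the child of $u$ of height $j$ in $H$. For the top bin, let $z$ be the root of $H$. In both cases $z$ is an $S$-root, and we put it in that bin. Every other $S$-root $r'$ has as its parent in $H$ an $S$-root $r$ with $h_H(r')\ge h(r)$, and we put $r'$ in the same bin as $r$. An $S$-root $r$ has such children of exactly the heights $h(r),\dots,h_H(r)-1$. By induction, $r$ and the items that follow it into its bin have total size $2^{h_H(r)}$. Hence every bin is filled exactly.
\end{proof}

\section{Hardness Results for \DTF}\label{sec:hard}

We reduce from the following two problems.

\begin{proposition}[see \cite{CyganEmb17}]\label{prop:col}
Under ETH~\cite{IP01}, there is $\varepsilon>0$ such that \textsc{3-Coloring} on $N$-vertex graphs of maximum degree four cannot be solved in time $2^{\varepsilon N}N^{O(1)}$.
\end{proposition}

\begin{proposition}[see {\cite[Chapter 14]{CyganBook15}}]\label{prop:grid}
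The following problem, \textsc{Grid Tiling}, is W[1]-hard parameterized by $r$. Each cell of an $r\times r$ grid holds a nonempty subset of $\{1,\dots,M\}^2$. One must choose a pair from each cell so that vertical neighbors agree in the first coordinate and horizontal neighbors agree in the second.
\end{proposition}

Both reductions pass through the same intermediate problem.

\begin{definition}[Power system]
A \emph{power system} has a set $U$ of variables, partitioned into nonempty \emph{groups}, a positive integer \emph{target} $C_G$ for each group $G$, and a list of \emph{tests}. A test names between one and four groups and has the form $\sum_c2^{e_c}z_c\le\gamma$, where $c$ ranges over all variables of the named groups and $e_c\ge0$ and $\gamma$ are integers. A solution is a vector $z\in\{1,2,4,\dots\}^U$ that passes all tests and has $\sum_{c\in G}z_c=C_G$ for every group $G$.

The system is a \emph{permutation system} if every $C_G$ is even and has exactly $|G|$ ones in binary. It is a \emph{selection system} if $C_G=|G|+1$ for every $G$.
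\end{definition}

In a permutation system, the variables of $G$ must take the terms of the binary expansion of $C_G$ in some order, by Observation~\ref{obs:split}. In a selection system, one variable in each group must be $2$ and the others must be $1$.

\begin{lemma}[Realization lemma]\label{lem:real}
Consider a permutation or selection system with $s$ groups and $C=\sum_GC_G$. Suppose that all exponents $e_c$ are at most $\omega$ and every group is named by at most $\delta$ tests, where $\omega,\delta\ge1$. Then an equivalent instance $(T,\cS)$ of \DTF{} with $n\le2^{O(\delta\omega)}C^{O(1)}$ players can be built in time polynomial in $n$ and the size of the system. For a permutation system, $T$ has a minimum feedback arc set of size $|U|$ contained in $\cS$. For a selection system, $T$ has a feedback vertex set of size $s$.
\end{lemma}
\begin{proof}
We may assume $0\le\gamma\le2^\omega C$ in every test, since moving $\gamma$ into this range does not change the solutions. Let $\Delta=3+4\delta\omega$ and $\Gamma=2^{\Delta+1}C$.

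\begin{cclaim}\label{cl:mono}
One can compute $m=O(\delta s)$ vectors $d_1\le\dots\le d_m$ in $\{1,\dots,\Delta\}^U$, ordered coordinatewise, and integers $0\le\beta_t\le\Gamma$, with $d_1\equiv1$ and $\beta_1=2C$, such that the following holds. A vector $z$ of powers of two with $\sum_cz_c=C$ is a solution if and only if
\[
\Sigma_t(z):=\sum_{c\in U}2^{d_t(c)}z_c\le\beta_t\qquad\text{for } t=1,\dots,m.
\]
\end{cclaim}
\begin{proof}
Let the groups be $G_1,\dots,G_s$. Start with $d\equiv1$. Raise $d$ from $1$ to $2$ on $G_1,\dots,G_s$, one group at a time. Then raise it from $2$ to $3$ on $G_s,\dots,G_1$, one group at a time. Record each of these $2s+1$ vectors with the bound $\sum_G2^{d(G)}C_G$. Given $\sum_cz_c=C$, these inequalities say that no prefix and no suffix of the list of groups exceeds its total target. This holds exactly when every group meets its target.

Next, greedily color the tests with colors $0,\dots,4\delta-1$ so that tests of the same color name disjoint sets of groups. List the tests by increasing color. For a test of color $i$, put $\ell=3+i\omega$ and record the following vector $d$. It is $\ell+e_c$ on the variables of the named groups, $\ell+\omega$ on the groups named by an earlier test of color $i$, and $\ell$ elsewhere. Its bound is $2^\ell\gamma+\sum_G2^{d(G)}C_G$, where the sum is over the groups that the test does not name. When all targets are met, this inequality is equivalent to the test. The recorded vectors are nondecreasing.
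\end{proof}

\paragraph{Construction.} The players are divided into blocks $V_{m+1},V_m,\dots,V_0$, listed from strongest to weakest. Let $P_t=V_t\cup\dots\cup V_{m+1}$. For an integer $\Lambda$ fixed below, we create the following \emph{core} players.
\begin{enumerate}
\item For each variable $c$, let $\ell_c=d_m(c)+1$ and create a path of demand arcs $v_{c,\ell_c}\to\dots\to v_{c,0}$. Put $v_{c,i}$ in the block with index $|\{t:d_t(c)<i\}|$. Thus $v_{c,0}\in V_0$ and $v_{c,\ell_c}\in V_m$. For $1\le t\le m$, the only arc of this path that leaves $P_t$ has head $v_{c,d_t(c)}$.
\item The \emph{pillars} are the players $v_{c,\ell_c}$, one new player in each of $V_0,\dots,V_m$, and just enough new players in $V_0$ to make the number $K$ of pillars a power of two. For each pillar $p$, create a path of $\Lambda$ demand arcs that starts at $p$ and continues through new players of the same block. Also create a new player in $V_{m+1}$, the \emph{anchor} of $p$, with a demand arc to $p$.
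\item Create \emph{tokens} in $V_{m+1}$. For a permutation system, each variable $c$ has one token $y_c$, and $(v_{c,0},y_c)$ is an upset and a demand arc. In this case let $\mu_0=C/2$. For a selection system, there are $s$ tokens, and $(v_{c,0},y)$ is an upset, but not a demand arc, for every variable $c$ and token $y$. In this case let $\mu_0=s$.
\end{enumerate}
There are at most $K(\Lambda+\Delta+4)$ core players. Let $\Lambda$ be the least positive integer with $2^\Lambda\ge2\Gamma+K(\Lambda+\Delta+4)$, and let $n=K2^{\Lambda+1}$. Since $K=O(\delta C)$, we have $n\le2^{O(\delta\omega)}C^{O(1)}$.

Let $K_t$ be the number of pillars outside $P_t$, and put $\beta_{m+1}=0$ and $\Sigma_{m+1}(z)=0$. Add \emph{fillers} to the blocks so that there are $n$ players in total and
\begin{equation}\label{eq:sizes}
|P_t|=n-K_t2^\Lambda-\beta_t+\mu_0\qquad(1\le t\le m+1).
\end{equation}
Each of $V_0,\dots,V_m$ contains a pillar, so~\eqref{eq:sizes} gives every block a size of at least $2^\Lambda-\Gamma$. Hence this is possible, and every block receives at least $\Gamma$ fillers.

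Order each block so that its demand arcs point forward and its fillers come last. Apart from the upsets, every arc of $T$ goes from the stronger player to the weaker one. So the upsets form a feedback arc set and the tokens form a feedback vertex set. For a permutation system, the upsets extend to disjoint directed triangles through fillers of $V_1$, so this feedback arc set is minimum.

\paragraph{From brackets to solutions.} Let $H$ be an \sba{} containing $\cS$. Put $z_c=2^{h_H(v_{c,0})}$. Let $\mu_c$ be the sum of $2^{h_H(y)}$ over the tokens $y$ that are children of $v_{c,0}$, and let $\mu=\sum_c\mu_c$. The arcs of $T$ that enter $P_t$ are exactly the upsets, so $\win(P_t)=\mu$ in $H$. The demand paths force every pillar to have height at least $\Lambda$, and $v_{c,i}$ to have height at least $\log z_c+i$. Therefore $\wout(P_t)\ge K_t2^\Lambda+\Sigma_t(z)$. Now~\eqref{eq:cut} and~\eqref{eq:sizes} give
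\begin{equation}\label{eq:slack}
\Sigma_t(z)-\beta_t\le\mu-\mu_0\qquad(1\le t\le m+1).
\end{equation}
The case $t=m+1$ says that $\mu\ge\mu_0$. We have $z_c\ge2\mu_c$ for a permutation system and $z_c\ge1+\mu_c$ for a selection system. In both cases it follows that $\sum_cz_c-C\ge\mu-\mu_0\ge0$. But the case $t=1$ of~\eqref{eq:slack} says that $2(\sum_cz_c-C)\le\mu-\mu_0$. Hence $\mu=\mu_0$ and $\sum_cz_c=C$. By~\eqref{eq:slack} and Claim~\ref{cl:mono}, $z$ solves the system.

\paragraph{From solutions to brackets.} Let $z$ solve the system. For a permutation system, let $S=\cS$ and note that every $z_c$ is at least $2$. For a selection system, obtain $S$ from $\cS$ by adding a perfect matching from the $s$ players $v_{c,0}$ with $z_c=2$ to the tokens.

Give height $\Lambda+1$ to the anchors, heights $\Lambda,\dots,0$ along the path of length $\Lambda$ from each pillar, and height $0$ to the fillers. Give height $\log z_c+i$ to $v_{c,i}$ for $i<\ell_c$, and height $\log z_c-1$ to the token below $v_{c,0}$, if there is one. The only $S$-siblings are the two children of a pillar $v_{c,\ell_c}$. Their heights are $\Lambda-1$ and at most $\log C+\Delta\le\Lambda-2$. So we have a height function for $S$, and its items are the anchors and the fillers.

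The anchors fill the top bin. Let $N_t$ be the number of core players in $P_t$. By~\eqref{eq:count}, for $t\ge1$ the bins owned by these players have total size
\[
n+\mu_0-K_t2^\Lambda-\Sigma_t(z)-N_t\ \ge\ |P_t|-N_t .
\]
The right side is the number of fillers in $P_t$. List the owned bins from the strongest owner to the weakest, and fill them in this order with the fillers from strongest to weakest. A filler of $V_t$ then lands in a bin owned by a core player of $P_t$, and this player beats it. Lemma~\ref{lem:translate}(a) gives an \sba{} containing $\cS$.
\end{proof}

\begin{theorem}\label{thm:faslb}
Under ETH, \DTF{} cannot be solved in time $2^{o(k\log k)}n^{O(1)}$, where $k$ is the feedback arc set number. This holds even if $\cS$ contains a given minimum feedback arc set.
\end{theorem}
\begin{proof}
Let $J$ be a graph of maximum degree four on $N$ vertices, with $N$ large. Put $b=\lfloor\frac16\log_3N\rfloor$ and $D=3^b\le N^{1/6}$. After adding fewer than $b$ isolated vertices, divide $J$ into $M=\lceil N/b\rceil$ \emph{buckets} of size $b$. Number the $3$-colorings of each bucket by the \emph{values} $0,\dots,D-1$.

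A bucket is joined by edges to at most $4b$ others. So the buckets can be divided into $4b+1$ classes of pairwise nonadjacent buckets. Cut these classes into at most $M/D+4b+1$ \emph{clusters} of at most $D$ buckets each. For every cluster, guess the multiset of values of its buckets. There are at most $4^D$ choices per cluster, and hence $2^{o(N)}$ guesses in all. For each guess we build a permutation system.

\paragraph{Variables.} Bucket $i$ has two variables $c_i$ and $\bar c_i$. Each cluster gives a group $G$ of its variables $c_i$ and a group $\bar G$ of its variables $\bar c_i$. If the value $a$ occurs $r$ times in the guess for the cluster, then $C_G$ has ones in the binary positions $2Da+1,\dots,2Da+r$. The target $C_{\bar G}$ is defined in the same way, with $D-1-a$ in place of $a$. When the targets are met, every variable $c$ has a unique \emph{label} $\lambda(c)\in\{0,\dots,D-1\}$ with
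\[
2D\lambda(c)+1\le\log z_c\le2D\lambda(c)+D .
\]
The labelings that arise are exactly those in which $G$ carries the guessed multiset and $\bar G$ carries its image under $a\mapsto D-1-a$.

\paragraph{Clauses.} Let $x_1,\dots,x_\ell$ be at most four variables from distinct groups $G_1,\dots,G_\ell$, and let $a_1,\dots,a_\ell\in\{0,\dots,D\}$. We express the \emph{clause} $\bigvee_j[\lambda(x_j)\ge a_j]$ by one test. The number $z_{x_j}2^{-2Da_j-1}$ is at least $1$ if $\lambda(x_j)\ge a_j$, and at most $2^{-D-1}<1/4$ otherwise. With $f_j=2D(D-a_j)$, the clause is therefore equivalent to
\[
\sum_j2^{f_j}z_{x_j}\ge2^{2D^2+1}.
\]
Give $x_j$ the exponent $f_j$, and give the other variables of $G_j$ the exponent $f_j+1$. When the targets are met, the left side of the test equals $\sum_j2^{f_j}(2C_{G_j}-z_{x_j})$. So the bound $\gamma=\sum_j2^{f_j+1}C_{G_j}-2^{2D^2+1}$ expresses the clause.

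For each bucket $i$ and each $a\in\{1,\dots,D-1\}$, add the clause $[\lambda(c_i)\ge a]\vee[\lambda(\bar c_i)\ge D-a]$. Together these clauses say that $\lambda(c_i)+\lambda(\bar c_i)\ge D-1$. The targets force this sum to average $D-1$ over each cluster, so $\lambda(\bar c_i)=D-1-\lambda(c_i)$ for every $i$. Consequently
\[
\lambda(c_i)\ne a\iff[\lambda(c_i)\ge a+1]\vee[\lambda(\bar c_i)\ge D-a].
\]
Use this to add a clause that forbids each value that colors its bucket improperly. Add also a clause that forbids each conflicting pair of values for two adjacent buckets. Adjacent buckets lie in different clusters, so the four variables of such a clause lie in distinct groups. The system has a solution if and only if $J$ has a proper $3$-coloring that agrees with the guess.

\paragraph{Size.} We have $\omega=2D^2+1$, $\delta=O(bD^3)$ and $\log C=O(D^2+\log N)$. Lemma~\ref{lem:real} gives an instance with $\log n=O(bD^5+\log N)=o(N)$ and $k=2M=O(N/\log N)$. An algorithm as in the statement would solve all $2^{o(N)}$ instances in total time $2^{o(N)}$, contradicting Proposition~\ref{prop:col}.
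\end{proof}

\begin{theorem}\label{thm:fvslb}
\DTF{} is W[1]-hard parameterized by the feedback vertex set number $q$. Under ETH, it cannot be solved in time $f(q)n^{o(q)}$ for any function $f$.
\end{theorem}
\begin{proof}
In a selection system, say that the variable with value $2$ is \emph{selected} in its group. Let $A\subseteq G$ and $A'\subseteq G'$, where $G\ne G'$. Consider the test on $G$ and $G'$ that has exponent $1$ on $A\cup A'$, exponent $0$ elsewhere, and bound $C_G+C_{G'}+|A|+|A'|+1$. It fails exactly when $A$ and $A'$ both contain a selected variable. All tests below have this form, so $\omega=1$.

Given an instance of \textsc{Grid Tiling}, make a group for each cell, with one variable for each of its pairs. For two neighboring cells and each bit of the coordinate on which they must agree, add two tests that forbid the two ways of disagreeing in that bit. Then $\delta=O(\log M)$. Lemma~\ref{lem:real} gives an equivalent instance of polynomial size with $q\le r^2$. This proves W[1]-hardness.

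Now fix $s$ and let $J$ be an $N$-vertex graph of maximum degree four. Divide it into $s$ buckets of at most $\lceil N/s\rceil$ vertices. Make a group for each bucket, with one variable for each of its proper $3$-colorings, and reject if there is none. For each edge between two buckets and each color, add a test that forbids both endpoints to receive that color. Then $\delta\le12\lceil N/s\rceil$. For large $N$, Lemma~\ref{lem:real} gives an equivalent instance with $q\le s$ and $n\le2^{\alpha N/s}$, where $\alpha$ is an absolute constant. For sufficiently large fixed $s$, an $f(q)n^{o(q)}$-time algorithm would contradict Proposition~\ref{prop:col}.
\end{proof}

\section{\DTF{} on Graphs of Bounded Feedback Arc Set Number}\label{sec:fas}

The algorithm first determines the heights of the players who lose a demand match, and then solves a packing problem. We state the two ingredients in a form that also serves Section~\ref{sec:fvs}.

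\paragraph{Compact heights.} Let $X$ be a set of vertices such that $T-X$ is acyclic. For $u,v\notin X$, we say that $u$ is \emph{stronger} than $v$, and $v$ \emph{weaker} than $u$, if $u$ beats $v$. Let $S\subseteq A(T)$ be a rooted forest. Let $Z$ be a set of \emph{pinned} vertices with $X\cap\Lose(S)\subseteq Z\subseteq\Lose(S)$, and let $g:Z\to\{0,\dots,L\}$. The next definition adapts~\cite[Definition 2]{GSS24}.

\begin{definition}[Compact heights and tightness]
The \emph{compact heights} $h^*$ of $(S,Z,g)$ are given by $h^*=g$ on $Z$ and by the following rule for $v\notin Z$. The value $h^*(v)$ is the least nonnegative integer that exceeds $h^*$ on all $S$-children of $v$ and differs from $h^*$ on all $S$-siblings of $v$ that are pinned or weaker than $v$.

Let $H\supseteq S$ be an \sba. A vertex $v\in\Lose(S)\setminus Z$ is \emph{tight} in $H$ if every sibling of $v$ in $H$ that is lower than $v$ and higher than all $S$-children of $v$ is an $S$-sibling that is pinned or weaker than $v$.
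\end{definition}

The function $h^*$ can be computed in polynomial time, working upward in the forest and taking unpinned siblings from weakest to strongest. A tight vertex stays tight if other vertices are added to $Z$.

\begin{observation}\label{obs:tight}
Let $H\supseteq S$ be an \sba{} with $h_H=g$ on $Z$, and let $v\notin Z$. Suppose that $h_H=h^*$ on the $S$-children of $v$ and on its pinned or weaker $S$-siblings. Then $h_H(v)\ge h^*(v)$, with equality if $v$ is tight.

In particular, if all of $\Lose(S)\setminus Z$ is tight, then $h^*$ is a height function for $S$, and $H$ and $h^*$ satisfy the hypothesis of Lemma~\ref{lem:translate}(b).
\end{observation}
\begin{proof}
The value $h_H(v)$ meets both requirements in the definition of $h^*(v)$. If $v\in\Lose(S)$, then every smaller value is the height of a sibling of $v$ in $H$. If $v$ is tight, each such value therefore violates one of the requirements. The last statement follows by induction, in the order in which $h^*$ is computed.
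\end{proof}

The next lemma uses the exchange operation of~\cite[Lemma 1]{GSS24}. There, the parents of all feedback vertices have already been guessed, so the exchange always succeeds. Here we identify the only way in which it can fail.

\begin{lemma}[Compactness lemma]\label{lem:compact}
Assume the following.
\begin{enumerate}
\item[$(*)$] If $u,v\notin X$, $y\notin\Lose(S)$, $u$ beats $v$ and $v$ beats $y$, then $u$ beats $y$.
\end{enumerate}
Suppose that some \sba{} contains $S$ and has heights $g$ on $Z$. Then there is such an \sba{} $H$ with the following property. If $v\in\Lose(S)\setminus Z$ is not tight and $u$ is its $S$-parent, then $u\in X$, some child of $u$ in $H$ is not an $S$-child, and some child of $v$ in $H$ beats $u$.
\end{lemma}
\begin{proof}
List $\Lose(S)\setminus Z$ from weakest to strongest, and choose $H$ so that the corresponding list of heights is lexicographically smallest. Let $v$ be a vertex that is not tight, as witnessed by a sibling $w$ of height $j<h_H(v)$. Let $Y$ be the set of children of $v$ with heights $j,\dots,h_H(v)-1$. None of them is an $S$-child of $v$, so they are all $S$-roots. Deleting the arcs from $v$ to $Y$ lowers $v$ to height $j$.

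Suppose that $(u,w)\in S$. Then $w$ is not pinned, so $w\notin X$, and $w$ is stronger than $v$. By $(*)$, $w$ beats all of $Y$. Moving $Y$ from $v$ to $w$ exchanges the heights of $v$ and $w$ and changes no other height. Since $v$ precedes $w$ in the list, this contradicts the choice of $H$.

Hence $(u,w)\notin S$. Suppose that $u$ beats all of $Y$. Detach the subtrees rooted at $Y\cup\{w\}$. Their heights are $j,j,j+1,\dots,h_H(v)-1$. Repeatedly joining two roots of equal height by the arc of $T$ between them gives a \ba{} of height $h_H(v)$. Its root lies in $Y\cup\{w\}$, so we can attach it to $u$. The result is an \sba{} containing $S$ in which $v$ is lower and all other vertices of $\Lose(S)$ keep their heights. This is again a contradiction. So some vertex of $Y$ beats $u$, and $(*)$ implies $u\in X$.
\end{proof}

\paragraph{The subroutine \textsc{Pack}.} An \emph{ordered packing instance} consists of items and bins of equal total size, where all sizes are powers of two and at most $2^L$. The items are distinct points of a linear order $\prec$, in which earlier means stronger. Each bin has a \emph{release point} in this order. Some items are \emph{marked} and some bins are \emph{guarded}. We write $|B|$ for the size of a bin $B$. The \emph{leader} of a bin in a packing is its strongest item. A packing is \emph{safe} if every item is strictly weaker than the release point of its bin and no guarded bin has a marked leader.

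\begin{lemma}[Packing lemma]\label{lem:pack}
Given an ordered packing instance with $\kappa$ marked items and at most $\nu$ guarded bins, one can find a safe packing, or decide that there is none, in time $(1+\kappa\nu^2(L+1))^\kappa$ times a polynomial in $L$ and the size of the instance.
\end{lemma}
\begin{proof}
Let $I$ be a set of items with strongest item $z$. A bin $B$ \emph{accepts} $I$ if $I$ has total size at most $|B|$, $z$ is weaker than the release point of $B$, and $z$ is unmarked in case $B$ is guarded. To \emph{place} $I$ in $B$, delete both, and add one unguarded bin with release point $z$ for each term in the binary expansion of the unused capacity of $B$. A safe packing of this residual instance gives a safe packing of the original one. Conversely, by Observation~\ref{obs:split}, a safe packing in which $B$ contains $I$ and has leader $z$ gives a safe packing of the residual instance.

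The procedure \textsc{Greedy} repeatedly takes the strongest remaining item $z$ and places $\{z\}$ in a smallest bin that accepts it. It breaks ties in favor of guarded bins, and it fails if no bin accepts $\{z\}$.

\begin{cclaim}\label{cl:greedy}
If a safe packing exists, and no safe packing puts a marked item in a guarded bin, then \textsc{Greedy} succeeds.
\end{cclaim}
\begin{proof}
The second hypothesis passes to residual instances. By induction, it suffices to find a safe packing that agrees with the first step of \textsc{Greedy}. Take a safe packing, and let $B$ be the bin of the strongest item $z$. This bin accepts $\{z\}$, so \textsc{Greedy} chooses a bin $B'$ with $|B'|\le|B|$. Assume $B'\ne B$. Both bins are released before every item.

Let $\sigma$ be the size of $z$. By Observation~\ref{obs:split}, the other items of $B$ split into parts of sizes $\sigma,2\sigma,\dots,|B|/2$. The item $z$ and the parts smaller than $|B'|$ have total size $|B'|$. Exchange them with the contents of $B'$. The result is the desired safe packing, unless $B$ is guarded and receives a marked item.

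In that case $B'$ is unguarded by the second hypothesis, and the tie-breaking rule gives $|B'|<|B|$. Return to the original packing, and instead exchange the contents of $B'$ with the part of size $|B'|$. The leader of $B$ is still $z$. This is a safe packing with a marked item in a guarded bin, a contradiction.
\end{proof}

For a guarded bin $B$, call an unmarked item a \emph{candidate} if it is among the $\nu$ strongest unmarked items of its size that are weaker than the release point of $B$. There are at most $\nu(L+1)$ candidates for $B$.

\begin{cclaim}\label{cl:cand}
If a safe packing puts a marked item $x$ in a guarded bin $B$, then one does so with a candidate as the leader of $B$.
\end{cclaim}
\begin{proof}
Choose such a packing in which the leader $z$ of $B$ is as strong as possible. If $z$ is not a candidate, then there are $\nu$ stronger candidates of the same size, all outside $B$. There are at most $\nu-1$ other guarded bins, so one of these candidates, say $z'$, does not lead a guarded bin. Exchange $z$ and $z'$. Since $z$ is weaker than $z'$, it is weaker than the release point of its new bin. If that bin is guarded, its leader does not change. So the packing is safe and $B$ has a stronger leader, a contradiction.
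\end{proof}

The subroutine \textsc{Pack} first runs \textsc{Greedy}. If that fails, it tries every marked item $x$, guarded bin $B$ and candidate $z\prec x$ such that $B$ accepts $\{z,x\}$. For each choice, it places $\{z,x\}$ in $B$ and recurses. It is correct by Claims~\ref{cl:greedy} and~\ref{cl:cand}. Each call has at most $\kappa\nu^2(L+1)$ branches. Each branch removes a marked item and creates no guarded bin, so the depth is at most $\kappa$.
\end{proof}

We now combine the two lemmas.

\begin{theorem}\label{thm:fas}
\DTF{} can be solved in time $2^{O(k\log k)}n^{O(1)}$, where $k$ is the feedback arc set number of $T$.
\end{theorem}

Compute a minimum feedback arc set $F$ in time $3^kn^{O(1)}$~\cite{CyganBook15}, and let $\prec$ be a topological order of $T-F$. Let $X$ be the set of endpoints of $F$, so $|X|\le2k$. Then
\begin{equation}\label{eq:forward}
\text{every arc with an endpoint outside $X$ points forward in $\prec$.}
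\end{equation}
The algorithm tries all choices in the following steps, and it rejects if none succeeds.
\begin{enumerate}
\item Choose at most one in-neighbor in $X$ for each vertex of $X$, and obtain $S$ by adding these arcs to $\cS$. Discard the choice unless $S$ is a rooted forest in which every vertex has at most $L$ children.
\item Let $Z$ consist of $X\cap\Lose(S)$ and a choice of at most $|X|$ further $S$-children of vertices of $X$. Choose $g:Z\to\{0,\dots,L\}$.
\item Compute the compact heights $h^*$ of $(S,Z,g)$. Discard the choice unless $h^*$ is a height function for $S$.
\item Form the items and bins of $h^*$. Release each bin at its owner, and release the top bin before all players. Mark the items in $X$ and guard the bins owned by $X$. If \textsc{Pack} finds a safe packing, play it out and return the \sba{} of Lemma~\ref{lem:translate}(a).
\end{enumerate}

Step~1 has at most $(2k+1)^{2k}$ choices, and Step~2 has at most $(2kL+1)^{2k}(L+1)^{4k}$. In Step~4 we have $\kappa\le2k$ and $\nu\le2kL$. So the running time is $((k+1)(L+1))^{O(k)}n^{O(1)}$. If $L<k^2$, then $(L+1)^{O(k)}=2^{O(k\log k)}$. Otherwise $(L+1)^{O(k)}\le2^{O(\sqrt L\log(L+1))}=n^{o(1)}$. This gives the claimed bound.

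\begin{proof}[Proof of correctness]
Suppose that Step~4 finds a safe packing. By~\eqref{eq:forward}, an owner outside $X$ beats every item in its bins. The leader of a guarded bin lies outside $X$. By~\eqref{eq:forward}, it wins its bin and is beaten by the owner. So Lemma~\ref{lem:translate}(a) applies, and the output is a solution.

Conversely, suppose that there is a solution. Choose one with as many arcs inside $X$ as possible, and let $S$ consist of $\cS$ and these arcs. Step~1 considers this $S$. By maximality, no \sba{} containing $S$ has any further arc inside $X$.

Condition $(*)$ follows from~\eqref{eq:forward}. Pin $X\cap\Lose(S)$ to its heights in the chosen solution, and let $H$ be given by Lemma~\ref{lem:compact}. Consider an unpinned $v\in\Lose(S)$ that is not tight. Its $S$-parent $u$ lies in $X$, and it has a child $y$ in $H$ that beats $u$. Since $v\notin X$, we have $u\prec v\prec y$. So the arc $(y,u)$ points backward, and $y\in X$. Different vertices $v$ have different children $y$. Hence at most $|X|$ vertices fail to be tight, and all of them are $S$-children of vertices of $X$.

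Pin these vertices as well, at their heights in $H$. Step~2 considers the resulting pair $(Z,g)$, and all of $\Lose(S)\setminus Z$ is now tight. By Observation~\ref{obs:tight}, $h^*$ passes Step~3 and Lemma~\ref{lem:translate}(b) gives a packing.

Every arc of $A(H)\setminus S$ has an endpoint outside $X$, and so it points forward. Therefore, in each bin, the item $z$ of Lemma~\ref{lem:translate}(b) is the leader and is weaker than the release point. If the owner lies in $X$, then $z$ does not. So the packing is safe, and Step~4 succeeds.
\end{proof}

\section{\DTF{} on Graphs of Bounded Feedback Vertex Set Number}\label{sec:fvs}

Let $X$ now be a minimum feedback vertex set, of size $q$. It can be found in time $3^qn^{O(1)}$ by branching on directed triangles. The vertices of $X$ have up to $qL$ children in a solution, and guessing these directly would cost $n^{qL}$. We show that they can be described by a word of length $O(qL)$ over an alphabet of size $q+1$.

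\begin{theorem}\label{thm:fvs}
For every $q\ge2$, \DTF{} can be solved in time $n^{O(q\log q)}$ on tournaments with a feedback vertex set of size at most $q$.
\end{theorem}

We may assume that some player outside $X$ beats all others. To arrange this, add a player $r^*$ who beats everyone, and a transitive tournament on $n-1$ players who lose to all old players. Demand the arcs of a \ba{} on the $n$ new players rooted at $r^*$. A new player other than $r^*$ beats only new players, and their parents are prescribed. So in any solution, $r^*$ is the root, its demanded subtrees are unchanged, and the old players form its one remaining subtree. The instances are thus equivalent, and $X$ is still a feedback vertex set. We keep writing $n$ and $L$ for the enlarged instance.

Let $\prec$ be the strength order on $T-X$. The algorithm tries all choices in the following steps. It discards a choice whenever a required object does not exist or an arc set is not a rooted forest.
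\begin{enumerate}
\item Choose an in-neighbor and a height $g(x)\in\{0,\dots,L\}$ for each $x\in X$. Obtain $S_1$ by adding the chosen arcs to $\cS$. Let $h_1^*$ be the compact heights of $(S_1,X,g)$.
\item Choose words $W_0,\dots,W_L$ over $X$ of total length at most $qL$. For each word $W_a=x_1x_2\cdots$, define $z_1,z_2,\dots$ in turn. The vertex $z_i$ is the strongest $S_1$-root with $h_1^*(z_i)=a$ that is beaten by $x_i$ and, if $i>1$, is weaker than $z_{i-1}$. Obtain $S_2$ from $S_1$ by adding all the arcs $(x_i,z_i)$.
\item Let $h_2^*$ be the compact heights of $(S_2,X,g)$. Discard the choice unless $h_2^*$ is a height function for which no vertex of $X$ owns a bin.
\item Release each bin at its owner, and the top bin before all players. Run \textsc{Pack} with no marked items and no guarded bins. If it succeeds, return the \sba{} of Lemma~\ref{lem:translate}(a).
\end{enumerate}

Step~1 has at most $(n(L+1))^q$ choices. With separators and padding, the words of Step~2 form one word of length $(q+1)L$ over at most $q+1$ symbols. This gives at most $n^{(q+1)\log(q+1)}$ choices. Steps~3 and~4 take polynomial time, so the total time is $n^{O(q\log q)}$.

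\begin{proof}[Proof of correctness]
In Step~4, all items and owners lie outside $X$. So every owner beats the items in its bins, and any output is a solution.

Conversely, take a solution. Its root lies outside $X$, so we can choose the parents and heights in Step~1 according to it. Since $X\subseteq\Lose(S_1)$ and $T-X$ is transitive, condition $(*)$ holds for every rooted forest containing $S_1$.

\begin{cclaim}\label{cl:words}
For some choice in Step~2, there is an \sba{} containing $S_2$, with heights $g$ on $X$, in which all children of vertices of $X$ are $S_2$-children.
\end{cclaim}
\begin{proof}
Apply Lemma~\ref{lem:compact} to $(S_1,X,g)$ to obtain $H$. Let $R$ be the set of vertices with no proper $S_1$-ancestor in $X$. Every unpinned vertex of $R\cap\Lose(S_1)$ is tight, because its $S_1$-parent is outside $X$. Its $S_1$-children and $S_1$-siblings lie in $R$. Induction with Observation~\ref{obs:tight} shows that $h_H=h_1^*$ on $R\cap\Lose(S_1)$, and then that $h_H\ge h_1^*$ on the $S_1$-roots. Let $h$ equal $h_H$ on $\Lose(S_1)$ and $h_1^*$ on the $S_1$-roots. Then $h$ is a height function for $S_1$, and Lemma~\ref{lem:translate}(b) applies to it.

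All items lie outside $X$, so each bin is won by its leader. Call a packing \emph{good} if every owner beats the leaders of its bins. Lemma~\ref{lem:translate}(b) gives a good packing. Choose a good packing that minimizes the sum of the positions in $\prec$ of the leaders of the bins owned by $X$. There are at most $qL$ such bins. For each $a$, let $z_1\prec z_2\prec\cdots$ be those of their leaders that have size $2^a$. Let $x_i$ own the bin of $z_i$, and put $W_a=x_1x_2\cdots$.

We show that Step~2 recovers these leaders from $W_a$. Otherwise, for some $i$, there is an item $z'\prec z_i$ of size $2^a$ that is beaten by $x_i$ and, if $i>1$, is weaker than $z_{i-1}$. This item does not lead a bin owned by $X$, and it is not in the bin of $z_i$. Exchange $z'$ and $z_i$. The former bin of $z_i$ now has the stronger leader $z'$, whom $x_i$ beats. If the other bin is owned by $X$, its leader does not change. If it has an owner outside $X$, that owner is stronger than $z'$ and hence than $z_i$. So the packing is still good and has a smaller sum, a contradiction.

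Lemma~\ref{lem:translate}(a), applied to the chosen packing, gives the required \sba.
\end{proof}

For the choice in Claim~\ref{cl:words}, each $x\in X$ has exactly $g(x)$ children in $S_2$. It therefore has no other child in any \sba{} that contains $S_2$ and has heights $g$ on $X$. By Lemma~\ref{lem:compact}, there is such an \sba{} in which all of $\Lose(S_2)\setminus X$ is tight. By Observation~\ref{obs:tight}, $h_2^*$ is a height function, and no vertex of $X$ owns a bin. So Step~3 is passed. In the packing of Lemma~\ref{lem:translate}(b), every item is weaker than the release point of its bin. Hence Step~4 succeeds.
\end{proof}

\subsection{Algorithms for \DTF{} With Specified Rounds for Demands}

\begin{corollary}
Theorems~\ref{thm:fas} and~\ref{thm:fvs} remain true if the input also specifies the round of each match in some subset of $\cS$.
\end{corollary}
\begin{proof}
Number the rounds from zero. The match $(u,v)$ of an \sba{} $H$ is played in round $h_H(v)$. So the extra input prescribes the heights of a set $Z_0\subseteq\Lose(\cS)$. Add $Z_0$, with these heights, to every pinned set in the two algorithms. No extra guessing is needed. Lemma~\ref{lem:compact} preserves the heights of pinned vertices, and Lemma~\ref{lem:translate}(a) realizes the given heights on $\Lose(S)$. Both proofs therefore apply unchanged when a solution is required to respect the specified rounds.
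\end{proof}

\section{Future Work}
\begin{enumerate}
\item For the feedback arc set number, Theorems~\ref{thm:faslb} and~\ref{thm:fas} match. For the feedback vertex set number, we have not closed the gap between Theorems~\ref{thm:fvslb} and~\ref{thm:fvs}. Is there an $n^{O(q)}$-time algorithm? The only step that exceeds this bound is the enumeration of the words $W_a$.
\item The proof of Theorem~\ref{thm:faslb} relies on long paths of demand arcs, so it does not apply to TF. Can TF be solved in time $2^{O(k)}n^{O(1)}$?
\item Does \DTF{} have a polynomial kernel parameterized by $k$?
\end{enumerate}

\end{document}
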